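\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sma}{\wedge}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[The Smash Product via Multilinear Maps]
{The smash product for derived categories via multilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P43; Secondary 18M05, 18M15, 55P48}

\begin{abstract}
We give a short proof of Mandell's theorem that the derived category of
an $E_2$ ring spectrum is closed monoidal, with a braiding in the $E_3$
case and a symmetry in the $E_4$ case. The product has a universal
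property for multilinear maps, and these maps can be transported along
paths of little cubes. The pentagon, hexagon, and symmetry axioms
thereby reduce to homotopies of paths. One Morita-type lemma supplies
both the unit and the equivalence of left and right modules.
\end{abstract}

\maketitle

\section*{Introduction}

Much of stable homotopy theory takes place in the derived category
$\cD_R$ of left modules over a ring spectrum $R$. If $R$ is only
associative, one can smash a right module with a left module, but the
result is just a spectrum. If $R$ is commutative, the result is again a
module and $\cD_R$ is symmetric monoidal. The little cubes operads
measure the degrees of commutativity between these extremes, and
Mandell \cite{Man} showed how the structure on $\cD_R$ grows with them.

\begin{main}[Mandell]
Suppose that $R$ is an $E_n$ ring spectrum with $n\geq 2$.
\begin{enumerate}
\item There are a closed monoidal structure $\otimes$ on $\cD_R$ and an
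equivalence $r\colon\cD_R\to\cD_{R^{\op}}$ with the derived category of
right modules, such that the spectrum underlying $M\otimes N$ is
naturally the balanced product of $rM$ and $N$. The unit is $R$.
\item For $n\geq 3$, this monoidal structure is braided.
\item For $n\geq 4$, the braiding is symmetric.
\end{enumerate}
\end{main}

Over an ordinary commutative ring, coherence for the tensor product
needs no computation, because every bracketing of
$M_1\otimes\cdots\otimes M_m$ receives a universal multilinear map. The
purpose of this paper is to show that the same argument proves the Main
Theorem. The only change is that there is now one notion of
multilinearity for each configuration of $m$ little $(n-1)$-cubes, and
that a path of configurations identifies the notions at its two ends.

We know of two earlier approaches. Mandell \cite{Man} finds an explicit
model for the enveloping algebra of $R$ and constructs a functor of $m$
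modules for every space mapping to the space of $m$ little cubes. These
functors respect operadic composition only up to comparison maps. The
associativity, braid, and unit isomorphisms are zigzags between them,
and coherence is checked on diagrams of zigzags. Lurie's approach
combines the additivity theorem \cite[5.1.2.2]{HA} with the theorem that
passing from an algebra to its $\infty$-category of modules is a
symmetric monoidal functor \cite[4.8.5.16]{HA}. It gives the stronger
conclusion that modules form an $E_{n-1}$-monoidal $\infty$-category,
which we do not address, but it rests on a large part of \cite{HA}.

The proof below needs neither the parametrized functors and their
zigzags nor any higher category theory. Multilinear maps compose
strictly, so there are no comparison maps to keep track of. We also
never construct unit isomorphisms by hand or check the triangle axiom:
the lemma that compares left and right modules shows at the same time
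that tensoring with $R$ is an equivalence, and this is enough.

Several ingredients are borrowed. The product and the bimodule $W$ of
Section~\ref{secmain} are Mandell's. So are the two homotopy
equivalences in Section~\ref{secenv} \cite[1.1, 3.6]{Man}, their use
in controlling cell modules, and the idea of a linear homotopy to a
maximum of endpoints; we prove them here directly on generators.
Deducing coherence from universal multilinear maps is the method of
Hermida \cite{Her}. Treating all algebra--module pairs as one monoidal
category is the viewpoint of monoidal fibrations \cite{Shu}, which is
also standard for $\infty$-categories (see, for example,
\cite[\S3]{Pst}). The link between braidings and paths of little squares
is classical \cite{JS,Fre}, and the criterion for units is due to
Saavedra \cite{Saa,Kock}. Our contribution is the way these are
combined, through the transport of multilinear maps in
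Section~\ref{secmulti} and the threefold use of Lemma~\ref{lemmorita}.

\section{Preliminaries and Outline}\label{secprelim}

We keep the setting of \cite{Man}. Spectra are the $S$-modules of
\cite{EKMM}, $\sma$ is the smash product over $S$, and $X^{(m)}$ is the
$m$th smash power. An $E_n$ ring spectrum is an algebra over the little
$n$-cubes operad $\cC_n$; no cofibrancy is assumed. Let
$\cA(k)\subset\cC_1(k)$ be the convex set of configurations whose
intervals are labelled in increasing order. These spaces form a
non-$\Sigma$ operad $\cA$, which acts on every $\cC_n$-algebra through
the first coordinate.

A \emph{module} over an $\cA$-algebra $A$ is an $S$-module $M$ with
associative and unital maps $\cA(k+1)_+\sma A^{(k)}\sma M\to M$.
Equivalently, it is a left module over the enveloping $S$-algebra $UA$,
recalled in Section~\ref{secenv}. As in \cite{Man}, $\cD_A$ and
$\cD_{A^{\op}}$ are the derived categories of left and right
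$UA$-modules, and the balanced product is the derived functor of
$\sma_{UA}$.

Call a module over an $S$-algebra $T$ \emph{cellular} if it is homotopy
equivalent to a cell module, and write $[-,-]$ for homotopy classes of
module maps. Let $S^q_S$ be the sphere $S$-modules. The cell module
$T\sma S^q_S$ represents $\pi_q$, and $X\sma S^0_S\to X$ is a weak
equivalence for every $X$. We use the following standard facts, the
first three of which are in \cite[III\S\S2--3]{EKMM}.
\begin{enumerate}
\item[(F1)] Every module is weakly equivalent to a cellular one, and
$[M,-]$ takes weak equivalences to bijections when $M$ is cellular. We
may therefore take $\cD_T$ to be the homotopy category of cellular
modules.
\item[(F2)] If $M$ is cellular, then $(-)\sma_TM$ preserves weak
equivalences.
\item[(F3)] The smash product of a cellular $T$-module and a cellular
$T'$-module is a cellular $T\sma T'$-module.
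\item[(F4)] If a $(T',T)$-bimodule $P$ is homotopy equivalent to $T'$ as
a left module, then $P\sma_T(-)$ preserves cellular modules. (This is
clear on sphere modules, and cellular modules are closed under wedges,
mapping cones, and unions of sequences of cofibrations.)
\item[(F5)] For any $(T',T)$-bimodule $P$, the derived functor
$P\sma_T(-)\colon\cD_T\to\cD_{T'}$ has a right adjoint. (It is exact and
preserves sums, and $\cD_T$ is compactly generated, so Brown
representability \cite[4.1]{Nee} applies.)
\end{enumerate}

A map $\phi\colon A\to B$ of $\cA$-algebras gives a restriction functor
$\phi^*$ on modules, with left adjoint $\phi_!=UB\sma_{UA}(-)$.

\begin{defn}
A \emph{$\phi$-linear map} from an $A$-module $M$ to a $B$-module $N$ is
a module map $f\colon M\to\phi^*N$. It is \emph{universal} if $M$ and
$N$ are cellular and composition with $f$ is a bijection
$[N,P]\to[M,\phi^*P]$ for every $B$-module $P$.
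\end{defn}

Composites of universal maps are universal. By (F1) and (F4), a
$\phi$-linear map between cellular modules is universal if and only if
its adjoint $\phi_!M\to N$ is a weak equivalence, or equivalently a
homotopy equivalence. In particular, $M\to\phi_!M$ is universal whenever
$M$ is cellular.

If $M$ is an $A$-module and $N$ is a $B$-module, the diagonal action of
$\cA$ makes $A\sma B$ an $\cA$-algebra and $M\sma N$ a module over it.
This is compatible with the associativity and symmetry isomorphisms of
$\sma$, and the smash product of a $\phi$-linear map and a $\psi$-linear
map is $(\phi\sma\psi)$-linear. The first of our two steps concerns only
$\cA$-algebras.

\begin{thm}\label{thmsmash}
\textup{(i)} If $M$ is a cellular $A$-module and $N$ is a cellular
$B$-module, then $M\sma N$ is a cellular $A\sma B$-module.
\textup{(ii)} The smash product of two universal maps is universal.
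\end{thm}

Now fix a $\cC_n$-algebra $R$ with $n\geq2$, and put $\cC=\cC_{n-1}$. A
point $c=(c_1,\dots,c_m)$ of $\cC(m)$ acts on $R$ through the cubes
$[0,1]\times c_j$, giving a map
\[
c\colon R^{(m)}\to R.
\]
These maps respect operadic composition and permutations. Each is a map
of $\cA$-algebras: for $a\in\cA(k)$, both of the resulting composites
$(R^{(m)})^{(k)}\to R$ are the action of the $km$ cubes $a_i\times c_j$.
Let $\mu=([0,\frac12],[\frac12,1])\in\cC_1(2)\subset\cC(2)$, and define
\[
M\otimes N=\mu_!(M\sma N).
\]
This preserves homotopies, and it preserves cellular modules by
Theorem~\ref{thmsmash}(i) and (F4). So it is a functor
$\cD_R\times\cD_R\to\cD_R$.

By a \emph{word} we mean a full bracketing of the letters $1,\dots,m$ in
some order, with $m\geq1$. A word $w$ determines an iterated product
$w(M_1,\dots,M_m)$; for example, $(21)3$ determines
$(M_2\otimes M_1)\otimes M_3$. It also determines a point
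$c_w\in\cC_1(m)\subset\cC(m)$, the corresponding composite of copies of
$\mu$. The second step turns paths between these points into
isomorphisms.

\begin{thm}\label{thmpaths}
Each path $\gamma$ from $c_v$ to $c_w$ in $\cC(m)$ determines a natural
isomorphism
$\widehat\gamma\colon v(M_1,\dots,M_m)\to w(M_1,\dots,M_m)$ in $\cD_R$,
with the following properties.
\begin{enumerate}
\item[(i)] It depends only on the homotopy class of $\gamma$ relative to
the endpoints, and concatenation of paths corresponds to composition.
\item[(ii)] Let $y$ be a word. The path $\gamma\circ_ic_y$ gives
$\widehat\gamma$ with the product $y(\cdots)$ substituted for the $i$th
variable. The path $c_y\circ_i\gamma$ gives
$y(\id,\dots,\widehat\gamma,\dots,\id)$, with $\widehat\gamma$ in the
$i$th place. Relabelling the cubes of $\gamma$ permutes the variables of
$\widehat\gamma$.
\end{enumerate}
\end{thm}

\subsection*{Outline}
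Section~\ref{secenv} proves Theorem~\ref{thmsmash},
Section~\ref{secmulti} proves Theorem~\ref{thmpaths}, and
Section~\ref{secmain} deduces the Main Theorem.

\section{The Enveloping Algebra of a Smash Product}\label{secenv}

We write maps of $S$-modules using elements. Each formula abbreviates a
composite of structure maps and continuous maps of parameter spaces. We
identify an interval $J\subset[0,1]$ with the increasing affine map of
$[0,1]$ onto it, and we form convex combinations of intervals endpoint
by endpoint.

The enveloping algebra $UA$ (see \cite[I.4.10]{KM}) is a quotient of
$\bigvee_{k\geq0}\cA(k+1)_+\sma A^{(k)}$. We write its generators as
$[a,J;x]$, where $a\in\cA(k)$ lists the first $k$ intervals, $J$ is the
last interval, and $x\in A^{(k)}$. The relations and the multiplication
are
\begin{gather*}
[a\circ(b_1,\dots,b_k),J;x_1,\dots,x_k]=[a,J;b_1x_1,\dots,b_kx_k],\\
[a_0,L;x_0]\cdot[a,J;x]=[(a_0,La),LJ;(x_0,x)],
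\end{gather*}
where $b_i\in\cA(j_i)$ acts on $x_i\in A^{(j_i)}$. As a special case of
the relations, if $K$ has left endpoint $e>0$, then
\begin{equation}\label{eqcollect}
[a,K;x]=\bigl[[0,e],K;(a/e)x\bigr].
\end{equation}
The action of $U(A\sma B)$ on a smash product $M\sma N$ is the
restriction of the action of $UA\sma UB$ along the natural map of
$S$-algebras
\[
\Delta\colon U(A\sma B)\to UA\sma UB,\qquad
[a,J;x\sma y]\mapsto[a,J;x]\sma[a,J;y].
\]

\begin{lem}\label{lemdiag}
$\Delta$ is a homotopy equivalence of left $U(A\sma B)$-modules.
\end{lem}

\begin{proof}
For intervals $J=[s,t]$ and $J'=[s',t']$, let $J*J'$ be the right half
of $[\max(s,s'),\max(t,t')]$. Its left endpoint exceeds both $s$ and
$s'$, and $L(J*J')=LJ*LJ'$ for every interval $L$. Writing $K=J*J'$ and
$e$ for the left endpoint of $K$, define
$\rho\colon UA\sma UB\to U(A\sma B)$ by
\[
\rho\bigl([a,J;x]\sma[b,J';y]\bigr)
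=\bigl[[0,e],K;(a/e)x\sma(b/e)y\bigr].
\]
This respects the relations, since $K$ depends only on $J$ and $J'$. It
is a module map: whether we multiply by $[a_0,L;x_0\sma y_0]$ before or
after applying $\rho$, the result, by \eqref{eqcollect} and the
associativity of the $\cA$-actions, is
\[
\bigl[[0,e'],LK;\,
((a_0,La)/e')(x_0,x)\sma((a_0,Lb)/e')(y_0,y)\bigr],\qquad e'=L(e).
\]
By \eqref{eqcollect} again,
\begin{align*}
\Delta\rho\bigl([a,J;x]\sma[b,J';y]\bigr)&=[a,J*J';x]\sma[b,J*J';y],\\
\rho\Delta[a,J;x\sma y]&=[a,J*J;x\sma y].
\end{align*}
Thus both composites change only the last intervals. Sliding those
intervals linearly from their old positions to their new ones gives
homotopies from the identity maps. The slides are defined because left
endpoints move only to the right. They respect the relations because
they depend only on the last intervals. They consist of module maps
because $L$ commutes with $*$ and with convex combinations.
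\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsmash}]
By (F3), $M\sma N$ is cellular over $UA\sma UB$. Part (i) follows from
Lemma~\ref{lemdiag} and (F4) with $P=UA\sma UB$.

For (ii), let the maps lie over $\phi\colon A\to A'$ and
$\psi\colon B\to B'$. Up to homotopy equivalences of their targets, they
are $M\to\phi_!M$ and $N\to\psi_!N$. The adjoint
$(\phi\sma\psi)_!(M\sma N)\to\phi_!M\sma\psi_!N$ of their smash product
is obtained by applying $(-)\sma_{UA\sma UB}(M\sma N)$ to the canonical
map $\kappa$ in
\[
U(A'\sma B')\xrightarrow{(\phi\sma\psi)_!\Delta}
U(A'\sma B')\sma_{U(A\sma B)}(UA\sma UB)\xrightarrow{\ \kappa\ }
UA'\sma UB'.
\]
The composite is $\Delta$ for $A'$ and $B'$. By Lemma~\ref{lemdiag}, the
composite and the first map are both homotopy equivalences. So $\kappa$
is a weak equivalence, and (F2) completes the proof.
\end{proof}

We need one more fact about $UA$. The algebra $A$ is a module over
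itself, and acting on its unit gives a module map
$\epsilon\colon UA\to A$, $[a,J;x]\mapsto ax$.

\begin{lem}\label{lemaug}
$\epsilon$ is a homotopy equivalence of $S$-modules.
\end{lem}

\begin{proof}
Map $A$ to $UA$ by $x\mapsto[[0,\frac12],[\frac12,1];x]$. The composite
on $A$ is the action of a point of the connected space $\cA(1)$, so it
is homotopic to the identity. The composite on $UA$ takes $[a,J;x]$ to
$[a/2,[\frac12,1];x]$, and
\[
\bigl[(1-\tau/2)a,\ (1-\tau)J+\tau[\tfrac12,1];\ x\bigr],
\qquad 0\leq\tau\leq1,
\]
is a homotopy to it from the identity.
\end{proof}

\section{The Transport of Multilinear Maps}\label{secmulti}

In this section $M_1,\dots,M_m$ and $N$ are cellular $R$-modules. For
$c\in\cC(m)$, we consider $c$-linear maps
$f\colon M_1\sma\cdots\sma M_m\to N$, and we denote the set of their
homotopy classes by
\[
H_c=[M_1\sma\cdots\sma M_m,\,c^*N].
\]
If $g$ is a $d$-linear map with target $M_i$, then
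\[
f\circ_ig=f\circ(\id\sma\cdots\sma g\sma\cdots\sma\id)
\]
is $(c\circ_id)$-linear. Permuting the inputs of $f$ relabels the cubes
of $c$. Both operations pass to homotopy classes, and by
Theorem~\ref{thmsmash}(ii) both preserve universal maps.

\begin{lem}\label{lemtransport}
A path $\gamma$ in $\cC(m)$ induces a bijection
$\gamma_\#\colon H_{\gamma(0)}\to H_{\gamma(1)}$. It depends only on the
homotopy class of $\gamma$, and concatenation corresponds to
composition. It commutes with permutations of the inputs, and for a
$d$-linear map $g$,
\begin{equation}\label{eqtransport}
(\gamma\circ_id)_\#[f\circ_ig]=(\gamma_\#[f])\circ_i[g],\qquad
(d\circ_i\gamma)_\#[g\circ_if]=[g]\circ_i(\gamma_\#[f]),
\end{equation}
whenever the composites are defined.
\end{lem}

\begin{proof}
Put $M=M_1\sma\cdots\sma M_m$, a cellular $R^{(m)}$-module by
Theorem~\ref{thmsmash}(i). Given a simplex $X$ and a map
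$k\colon X\to\cC(m)$, let $N^k$ be the function $S$-module $F(X_+,N)$,
with $R^{(m)}$ acting on the value at $p\in X$ through
$k(p)\colon R^{(m)}\to R$. A module map $M\to N^k$ is then a continuous
family of maps $f_p\colon M\to N$ in which $f_p$ is $k(p)$-linear. Since
$X$ is contractible, evaluation $N^k\to k(p)^*N$ is a weak equivalence
of modules. By (F1), it induces a bijection
\[
\mathrm{ev}_p\colon[M,N^k]\to H_{k(p)}\qquad\text{for every }p\in X.
\]

Taking $k=\gamma$, define
$\gamma_\#=\mathrm{ev}_1\circ\mathrm{ev}_0^{-1}$. Thus every class in
$H_{\gamma(0)}$ is $[f_0]$ for some family $f_t$ over $\gamma$, and
$\gamma_\#[f_0]=[f_1]$ for any such family. Taking $X$ to be a triangle
shows that transport along the edge $02$ is transport along $01$
followed by transport along $12$. These relations present the
fundamental groupoid, so they give the claims about homotopy and
concatenation. Finally, if $f_t$ is a family over $\gamma$, then
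$f_t\circ_ig$ is a family over $\gamma\circ_id$ and $g\circ_if_t$ is a
family over $d\circ_i\gamma$. This proves \eqref{eqtransport}, and the
same reasoning applies to permutations.
\end{proof}

Taking $d$ to be the identity of $\cC(1)$ in \eqref{eqtransport} shows
that $\gamma_\#$ is natural in $M_1,\dots,M_m$ and $N$.

\begin{proof}[Proof of Theorem~\ref{thmpaths}]
The canonical $\mu$-linear map $M_1\sma M_2\to M_1\otimes M_2$ is
universal. Composing copies of it and permuting inputs gives, for each
word $w$, a universal $c_w$-linear map
\[
u_w\colon M_1\sma\cdots\sma M_m\to w(M_1,\dots,M_m).
\]
It is natural on the point-set level, and $u_{w\circ_iy}=u_w\circ_iu_y$,
where $w\circ_iy$ is the result of substituting $y$ for the letter $i$.
Since $u_v$ is universal and $\gamma_\#$ is bijective, there is a unique
morphism $\widehat\gamma$ in $\cD_R$ with
\begin{equation}\label{eqhat}
\gamma_\#[\widehat\gamma\,u_v]=[u_w].
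\end{equation}
Each assertion now follows from uniqueness.

Given module maps $f_i\colon M_i\to M_i'$, both
$h=w(f_1,\dots,f_m)\,\widehat\gamma$ and
$h=\widehat\gamma\,v(f_1,\dots,f_m)$ satisfy
$\gamma_\#[hu_v]=[u_w(f_1\sma\cdots\sma f_m)]$. So they are equal, and
$\widehat\gamma$ is natural. Equation \eqref{eqhat} depends only on the
homotopy class of $\gamma$. If $\delta$ is a path from $c_w$ to
$c_{w'}$, then
\[
\delta_\#\gamma_\#[\widehat\delta\,\widehat\gamma\,u_v]
=\delta_\#[\widehat\delta\,u_w]=[u_{w'}].
\]
This proves (i). Constant paths give identity maps, so $\widehat\gamma$
is invertible.

For (ii), compose \eqref{eqhat} with $u_y$ on either side. By
\eqref{eqtransport} and the naturality of $u_y$, we get
\begin{align*}
(\gamma\circ_ic_y)_\#[\widehat\gamma\,u_{v\circ_iy}]
&=[u_{w\circ_iy}],\\
(c_y\circ_i\gamma)_\#
[y(\id,\dots,\widehat\gamma,\dots,\id)\,u_{y\circ_iv}]
&=[u_{y\circ_iw}].
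\end{align*}
These are the equations \eqref{eqhat} for the paths $\gamma\circ_ic_y$
and $c_y\circ_i\gamma$. Permuting the inputs in \eqref{eqhat} gives the
claim about relabelling.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

Sections~\ref{subfun}--\ref{subunit} prove part (1),
Section~\ref{subbraid} proves part (2), and Section~\ref{subsym} proves
part (3).

\subsection{The Function Modules}\label{subfun}
Let $W=\mu_!(UR\sma UR)$. It has three commuting actions of $UR$: a left
action, and a right action from each smash factor. Writing $\sma_1$ and
$\sma_2$ for the balanced products over the two right actions, we have
\begin{equation}\label{eqW}
M\otimes N\cong W\sma_{UR\sma UR}(M\sma N)
\cong(W\sma_1M)\sma_{UR}N\cong(W\sma_2N)\sma_{UR}M.
\end{equation}
Hence $M\otimes(-)$ and $(-)\otimes N$ are given by bimodules, and both
have right adjoints on $\cD_R$ by (F5).

\subsection{Left and Right Modules}\label{subright}
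We use the following standard piece of Morita theory.

\begin{lem}\label{lemmorita}
Let $P$ be a $(T',T)$-bimodule and $\omega\colon S\to P$ a map of
$S$-modules. If acting on $\omega$ gives weak equivalences $T\to P$ and
$T'\to P$, then $F=P\sma_T(-)\colon\cD_T\to\cD_{T'}$ is an equivalence.
\end{lem}

\begin{proof}
Let $G$ be the right adjoint of $F$. By (F2), the map
$T'\sma S^q_S\to P\sma S^q_S=F(T\sma S^q_S)$ is a weak equivalence, so
adjunction gives a natural isomorphism $\pi_qGN\cong\pi_qN$. In
particular, $G$ detects isomorphisms. Under this identification, the
unit $M\to GFM$ acts on homotopy groups as the map $M\to P\sma_TM$,
$x\mapsto\omega\sma x$. For cellular $M$ this is a weak equivalence by
(F2). So the unit is invertible. By the triangle identity $G$ inverts
the counit, which is therefore invertible too.
\end{proof}

Let $\omega\colon S\to W$ be the image of the unit of $UR\sma UR$. We
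claim that each of the three actions on $\omega$ gives a weak
equivalence $UR\to W$. For the left action this map is $\mu_!\Delta$, a
homotopy equivalence by Lemma~\ref{lemdiag}. The $\mu$-linear map
$\mu\circ(\epsilon\sma\epsilon)\colon UR\sma UR\to R$ has an adjoint
$\theta\colon W\to R$, and the composites of $\theta$ with the three
maps $UR\to W$ are
\[
t\mapsto\epsilon t,\qquad t\mapsto\mu(\epsilon t\sma1),\qquad
t\mapsto\mu(1\sma\epsilon t).
\]
All three are weak equivalences by Lemma~\ref{lemaug}, because
$\mu(-\sma1)$ and $\mu(1\sma-)$ are actions of points of the connected
space $\cC_n(1)$. The first shows that $\theta$ is a weak equivalence,
and the other two then prove the claim.

Lemma~\ref{lemmorita} therefore applies to each pair of actions on $W$.
Take the two right actions, regarding the second as a left action of
$(UR)^{\op}$. We obtain an equivalence
\[
r=W\sma_1(-)\colon\cD_R\to\cD_{R^{\op}}.
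\]
By \eqref{eqW}, the $S$-module underlying $M\otimes N$ is
$rM\sma_{UR}N$. Since $N$ is cellular, this is the derived balanced
product by (F2).

\subsection{The Associativity Isomorphism}\label{subassoc}
Let $\alpha$ be the straight path from $c_{(12)3}$ to $c_{1(23)}$ in
$\cA(3)\subset\cC(3)$, and take $\widehat\alpha$ as the associativity
isomorphism. By Theorem~\ref{thmpaths}, the two composites in the
pentagon come from two paths in $\cA(4)$ with the same endpoints. Since
$\cA(4)$ is convex, the pentagon commutes.

\subsection{The Unit}\label{subunit}
We apply the following criterion (\cite[\S\S2.1--2.2]{EGNO}; see also
\cite[\S2]{Kock}). Suppose a category has a product $\otimes$ with a
natural associativity isomorphism satisfying the pentagon axiom. If $I$
is an object such that $I\otimes I\cong I$ and both $I\otimes(-)$ and
$(-)\otimes I$ are equivalences, then there are unit isomorphisms making
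the category monoidal with unit $I$.

Let $I=UR\sma S^0_S$, a cell approximation of the module $R$ by
Lemma~\ref{lemaug}. By \eqref{eqW}, there are natural weak equivalences
of left modules
\[
I\otimes N\to W\sma_2N,\qquad M\otimes I\to W\sma_1M.
\]
Both functors are thus equivalences of $\cD_R$, by Lemma~\ref{lemmorita}
for the two remaining pairs of actions on $W$. Moreover,
$I\otimes I\simeq W\sma S^0_S\simeq I$, since $W\simeq UR$ as a left
module. This completes the proof of part (1).

\subsection{The Braiding}\label{subbraid}
Let $n\geq3$, so that $\cC_2\subset\cC$. Define a path $\sigma$ from
$c_{12}$ to $c_{21}$ in $\cC_2(2)$ as follows. Shrink the first
rectangle into the upper half of the square and the second into the
lower half, slide them horizontally past each other, and restore their
heights. At every moment the first rectangle is to the left of, above,
or to the right of the second. We take
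$\widehat\sigma\colon M_1\otimes M_2\to M_2\otimes M_1$ as the braiding.

By Theorem~\ref{thmpaths}, the two composites in the first hexagon come
from the following paths in $\cC_2(3)$:
\[
(12)3\xrightarrow{\alpha}1(23)\xrightarrow{\sigma}(23)1
\xrightarrow{\alpha}2(31),\qquad
(12)3\xrightarrow{\sigma}(21)3\xrightarrow{\alpha}2(13)
\xrightarrow{\sigma}2(31).
\]
Taking centers is a homotopy equivalence from $\cC_j(m)$ to the space of
$m$ distinct labelled points in $\mathbb R^j$ \cite[4.8]{May}. Along
both paths, the center $p_2$ stays strictly to the left of $p_3$, and
$p_1$ avoids the closed downward vertical rays from $p_2$ and $p_3$. The
configurations with these properties form a contractible space: raising
$p_1$ deforms it into the convex subset where $p_1$ is higher than both
other points. So the paths are homotopic and the hexagon commutes.

The second hexagon compares two paths from $1(23)$ to $(31)2$. Along
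both, $p_1$ stays strictly to the left of $p_2$, and $p_3$ avoids the
closed upward rays from $p_1$ and $p_2$. The same argument applies, with
$p_3$ lowered.

\subsection{The Symmetry}\label{subsym}
Let $n\geq4$, so that $\cC_3\subset\cC$. The composite of braidings
$M_1\otimes M_2\to M_2\otimes M_1\to M_1\otimes M_2$ comes from a loop
in $\cC_3(2)\simeq S^2$. This loop is null-homotopic, so the composite
is the identity by Theorem~\ref{thmpaths}(i). \qed

\end{document}
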